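\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\gamma^{\mathrm{B}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

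\title[The Born approximation of radial conductivities]{The Born approximation of radial conductivities: sharp regularity threshold and range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daud\'e, Maci\`a, Mero\~no and Nicoleau proved that the Dirichlet-to-Neumann eigenvalues of a radial conductivity in $W^{2,p}(\IB^d)$, $p>d/2$, are given by the moments of an integrable function, its Born approximation. We show that the Born approximation exists, as a distribution, for every bounded measurable radial conductivity. It is an integrable function, locally in BMO away from the origin, as soon as the conductivity satisfies a square Dini condition in the mean at the boundary. No regularity is needed in the interior. The condition is optimal: for each concave modulus of continuity that violates it, there is a conductivity with that modulus whose Born approximation is not a finite measure. We also give necessary and sufficient conditions for a sequence to be the spectrum of a radial conductivity that lies in $W^{2,p}$ for some $p>d/2$.
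\end{abstract}

\maketitle

\section{Introduction}

Let $\IB^d\subset\R^d$, $d\ge2$, be the unit ball and put $\nu:=(d-2)/2$. In this article a \emph{conductivity} is a measurable function $\ga$ on $\IB^d$ with $K^{-1}\le\ga\le K$ for some $K\ge1$. Its Dirichlet-to-Neumann (DtN) map $\Lambda_\ga$ is the operator of the quadratic form
\[
\langle\Lambda_\ga f,f\rangle=\min\Big\{\int_{\IB^d}\ga|\nabla u|^2dx\;:\;u\in H^1(\IB^d),\ u|_{\IS^{d-1}}=f\Big\}.
\]
We only consider radial conductivities, and we denote a radial function and its profile by the same letter. Then $\Lambda_\ga$ acts on the spherical harmonics of degree $k$ as multiplication by a number $\lambda_k[\ga]$, and $\lambda_0[\ga]=0$.

For a compactly supported distribution $g$ on $\R^d$, let $\sigma_k[g]:=|\IS^{d-1}|^{-1}\langle g,|x|^{2k}\rangle$. A \emph{Born approximation} of $\ga$ is a radial solution $\gb$ of the moment problem
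\begin{equation}\label{e:mom}
\lambda_k[\ga]=2k(k+\nu)\,\sigma_{k-1}[\gb],\qquad k\ge1 .
\end{equation}
This is the Calder\'on problem linearized at the conductivity $1$, with the nonlinear data $\Lambda_\ga$ on the left-hand side. Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite[Theorem~1]{DMMN} proved that \eqref{e:mom} has an integrable solution, in fact one in $W^{2,1}(\IB^d)$, if $\ga\in W^{2,p}(\IB^d)$ for some $p>d/2$. Castro, Maci\`a, Mero\~no and S\'anchez-Mendoza \cite{CMMS} later treated linearizations at some non-constant conductivities, for $\ga\in W^{2,\infty}$. Both works pass to a Schr\"odinger operator, which costs two derivatives of $\ga$. Moreover, as stressed in \cite[Remark~3.1]{DMMN}, they give only necessary conditions on the spectrum.

We determine how much regularity is really needed, and we prove the converse of the theorem of \cite{DMMN}. To begin with, existence requires no regularity at all.

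\begin{main-theorem}\label{t:exist}
For every radial conductivity $\ga$, problem \eqref{e:mom} has exactly one solution $\gb$ among compactly supported radial distributions. It is supported in $\overline{\IB^d}$, and
\begin{equation}\label{e:fourier}
\widehat{\gb}(\xi)=\pi^{d/2}\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!\,\Gamma(k+d/2)}\Big(\frac{|\xi|}2\Big)^{2k-2}\lambda_k[\ga].
\end{equation}
On $\R^d\setminus\{0\}$ one has $\gb(x)=B'(-\log|x|)$, where $B$ belongs locally to the Zygmund class.
\end{main-theorem}

Thus $\gb$ is in $W^{-\eps,q}_{\mathrm{loc}}(\R^d\setminus\{0\})$ for all $\eps>0$ and $1<q<\infty$. To decide when it is a function, we measure the mean oscillation of $\ga$ at the boundary by
\[
\osc_\ga(h):=\inf_{c\in\R}\Big(\frac1h\int_{1-h}^1|\ga(r)-c|^2dr\Big)^{1/2},\qquad 0<h\le1 .
\]

\begin{main-theorem}\label{t:dini}
Let $\ga$ be a radial conductivity such that
\begin{equation}\label{e:dini}
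\int_0^1\osc_\ga(h)^2\,\frac{dh}h<\infty .
\end{equation}
Then $\gb\in L^q(\IB^d)$ for $1\le q<d/(d-2)$ (for all finite $q$ if $d=2$), and its profile belongs to $\BMO(r_0,1)$ for every $r_0\in(0,1)$.
\end{main-theorem}

Condition \eqref{e:dini} involves only an arbitrarily thin neighborhood of the sphere. It holds if, near $r=1$, the profile is H\"older continuous with any exponent, has bounded variation, or lies in $H^{1/2}$ (Remark~\ref{r:ex}). In particular, it holds for every bounded measurable radial conductivity that is constant near the boundary.

The condition cannot be weakened in terms of moduli of continuity. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $\ga$ has modulus $\omega$ if $|\ga(x)-\ga(y)|\le\omega(|x-y|)$.

\begin{main-theorem}\label{t:sharp}
Let $\omega$ be a modulus with $\int_0^1\omega(h)^2\,dh/h=\infty$. There is a radial conductivity $\ga$ with modulus $\omega$, smooth in the open ball, such that $\gb$ is not a finite measure on any annulus $\{r_0<|x|<1\}$. Moreover, $\ga\in W^{s,p}(\IB^d)$ whenever $0<s<1/p\le1$.
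\end{main-theorem}

Since $\osc_\ga\le\omega$ when $\ga$ has modulus $\omega$, the last two theorems identify the threshold exactly.

\begin{main-corollary}
Let $d\ge2$ and let $\omega$ be a modulus. Problem \eqref{e:mom} has an integrable solution for all radial conductivities with modulus $\omega$ if and only if $\int_0^1\omega(h)^2\,dh/h<\infty$.
\end{main-corollary}

On the Sobolev scale, the Born approximation of a radial conductivity in $W^{s,p}$ is therefore always integrable if $sp>1$, and need not be if $sp<1$. The threshold does not depend on the dimension.

We now turn to the converse. Let $\cW$ be the space of real radial functions that lie in $W^{2,p}(\IB^d)$ for some $p>d/2$. This is the class of \cite[Theorem~1]{DMMN}. If $d=2$, let $\cV:=\cW$. If $d\ge3$, let $\cV$ be the set of functions
\begin{equation}\label{e:cone}
g(x)=g_{\mathrm{reg}}(x)-c_0\log|x|+\sum_{j=1}^J\frac{c_j}{|x|^{2\ka_j}},\qquad g_{\mathrm{reg}}\in\cW,
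\end{equation}
where $J\ge0$, $c_0\ge0$, $c_1,\dots,c_J>0$ and $0<\ka_1<\dots<\ka_J<\nu$. For $g\in\cV$, the function
\[
\ell_g(z):=\frac{2z(z-\nu)}{|\IS^{d-1}|}\int_{\IB^d}g(x)|x|^{2z-d}dx,\qquad \Re z>\nu,
\]
extends meromorphically to a neighborhood of $\{\Re z\ge0\}$, by the explicit formula \eqref{e:ell} below.

\begin{main-theorem}\label{t:range}
A sequence $(\lambda_k)_{k\ge0}$ with $\lambda_0=0$ equals $(\lambda_k[\ga])_{k\ge0}$ for some conductivity $\ga\in\cW$ if and only if there is $g\in\cV$ such that
\begin{enumerate}[i)]
\item $\lambda_k=2k(k+\nu)\,\sigma_{k-1}[g]$ for all $k\ge1$;
\item $\inf_{\xi>0}\,\xi^{-1}\Im\ell_g(i\xi)>0$.
\end{enumerate}
In that case $g=\gb$.
\end{main-theorem}

When $d=2$, condition ii) reads
\[
\inf_{\xi>0}\Big(g(1)-\int_0^1g'(r)\cos(2\xi\log r)\,dr\Big)>0 .
\]
Both $\cV$ and ii) are stable under addition. Hence the DtN maps of the conductivities in $\cW$ form a convex cone. The shape \eqref{e:cone}, with a less regular $g_{\mathrm{reg}}$, was shown to be necessary in \cite[Theorem~5]{DMMN}, using \cite{RS}. We do not obtain an equally explicit description of the spectra for one fixed $p$, or for all bounded measurable conductivities. Nor do we decide integrability on the line $sp=1$ for $p>2$.

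Earlier characterizations by positivity are due to Ingerman \cite{Ing}, for generalized layered conductivities in the disk, and to Remling \cite{Rem}, for $A$-amplitudes on bounded intervals. They do not single out the class $\cW$, which imposes conditions at the center of the ball. We derive Theorem~\ref{t:range} from Marchenko's characterization of scattering data \cite{Mar}; compare \cite{DS} for exponentially decaying Jacobi matrices.

The other proofs avoid Schr\"odinger operators. We use the spectral measure of a string \cite{KK}, and write $\gb$ as a sine transform of it, as Gesztesy and Simon \cite{GS} did for the $A$-amplitude. For bounded coefficients this measure need not be a sampling measure \cite{BR}, so one has to control how it concentrates. We do so by an entropy estimate at each scale, in the spirit of the sum rules of \cite{SWG,BD}. We then conclude with C.~Fefferman's criterion for BMO functions with nonnegative Fourier coefficients, see \cite{SS}. The counterexample traps waves by oscillating layers, as in \cite{CZ}, with phases tuned to countably many frequencies, as in \cite{Sim}.

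\subsection*{Structure of the article}
Theorems \ref{t:exist}, \ref{t:dini} and \ref{t:sharp} are proved in Sections \ref{s:exist}, \ref{s:dini} and \ref{s:sharp}, in this order. Section~\ref{s:range} contains the proof of Theorem~\ref{t:range} and depends only on Section~\ref{s:exist}.

\section{Existence of the Born approximation}\label{s:exist}

\subsection{The spectral measure}

Put $t=-\log r$ and $w(t):=e^{-2\nu t}\ga(e^{-t})$. If $Y_k$ is a normalized spherical harmonic of degree $k\ge1$, the energy of $U(t)Y_k$ is $\int_0^\infty w(|U'|^2+\zeta_k|U|^2)\,dt$, where $\zeta_k:=k(k+2\nu)$. So $\lambda_k[\ga]$ is the minimum of this integral under the constraint $U(0)=1$.

Consider the system
\begin{equation}\label{e:sys}
u'=-zv/w,\qquad v'=-zwu .
\end{equation}
For $\Re z>0$, the form $\int w(z^{-1}u'\bar\varphi'+zu\bar\varphi)$ is coercive. By the Lax--Milgram lemma, \eqref{e:sys} has a unique solution $(U,V)$ with $U(0)=1$ and $\int_0^\infty(w|U|^2+|V|^2/w)<\infty$, and it is holomorphic in $z$. Let $Z(z):=V(0)$. Integrating $(V\overline U)'$ gives $Z=\int_0^\infty(zw|U|^2+\bar z|V|^2/w)$, so that
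\begin{equation}\label{e:energy}
\Re Z(z)=\Re z\int_0^\infty\big(w|U|^2+|V|^2/w\big)\,dt .
\end{equation}
For $x>0$, the number $xZ(x)$ is the minimum of $\int w(|u'|^2+x^2|u|^2)$ with $u(0)=1$. Testing with $e^{-xt}$ gives $Z(x)\le K$. By Herglotz's theorem there is thus an even positive measure $\mu$ on $\R$ with
\begin{equation}\label{e:herglotz}
Z(z)=\frac1\pi\int\frac{z\,d\mu(s)}{z^2+s^2},\qquad \Re Z(\eta+i\xi)=\frac1\pi\int\frac{\eta\,d\mu(s)}{\eta^2+(\xi-s)^2}.
\end{equation}
The bound on $Z$ and the minimum property give
\begin{equation}\label{e:mu}
\mu([-R,R])\le2\pi KR\quad(R>0),\qquad \lambda_k[\ga]=\frac{\zeta_k}\pi\int\frac{d\mu(s)}{\zeta_k+s^2}.
\end{equation}

\subsection{Proof of Theorem \ref{t:exist}}

Let $g$ be a compactly supported radial distribution. Averaging $e^{-ix\cdot\xi}$ over rotations and expanding in powers gives, as in \cite{BCMM},
\[
\hat g(\xi)=2\pi^{d/2}\sum_{k\ge0}\frac{(-1)^k}{k!\,\Gamma(k+d/2)}\Big(\frac{|\xi|}2\Big)^{2k}\sigma_k[g].
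\]
This proves uniqueness and \eqref{e:fourier}.

For existence, put $\varrho^2:=s^2-\nu^2$ and
\[
e(t,s):=\frac{\sin2t\varrho}{\varrho}+\nu\,\frac{1-\cos2t\varrho}{\varrho^2}.
\]
This is an entire function of $\varrho^2$, and
\begin{equation}\label{e:lap}
\int_0^\infty e^{-2zt}e(t,s)\,dt=\frac{z+\nu}{2z(z^2-\nu^2+s^2)},\qquad z>\nu .
\end{equation}
We may take $|\Im\varrho|\le\nu$, and $\varrho=|s|+O(1/|s|)$ for large $|s|$. Hence
\[
\Big|e(t,s)-\frac{\sin2ts}s\Big|\le\frac{C(1+t)^2e^{2\nu t}}{1+s^2},\qquad t\ge0 .
\]
Define the continuous functions
\[
\Sigma(t):=\frac1\pi\int\frac{1-\cos2ts}{2s^2}\,d\mu(s)\quad(t\in\R),\qquad
E(t):=\frac1\pi\int\Big(e(t,s)-\frac{\sin2ts}s\Big)d\mu(s)\quad(t\ge0).
\]
By \eqref{e:mu},
\begin{equation}\label{e:SE}
0\le\Sigma(t)\le\frac1\pi\int\min(t^2,s^{-2})\,d\mu(s)\le C|t|,\qquad |E(t)|\le C(1+t)^2e^{2\nu t}.
\end{equation}
Let $B(t):=\Sigma(t)+\int_0^tE$ for $t\ge0$, and $B(t):=0$ for $t<0$. The function $\mathcal B(x):=B(-\log|x|)$ is integrable on $\R^d$, and we set $\gb:=-x\cdot\nabla\mathcal B$. For $z=k+\nu$ we have $z^2-\nu^2=\zeta_k=k(z+\nu)$. Therefore Fubini's theorem, \eqref{e:lap} and \eqref{e:mu} give
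\[
\sigma_{k-1}[\gb]=2z\int_0^\infty e^{-2zt}B(t)\,dt=\frac{z+\nu}{2\pi z}\int\frac{d\mu(s)}{\zeta_k+s^2}=\frac{\lambda_k[\ga]}{2k(k+\nu)} .
\]
Away from the origin, $\gb(x)=B'(-\log|x|)$. Finally,
\[
|\Sigma(t+h)+\Sigma(t-h)-2\Sigma(t)|\le2\Sigma(h)\le C|h| .
\]
Since $|\Sigma(t)|\le C|t|$, a bound of the same form holds for $\mathbf 1_{t>0}\Sigma$. As $E$ is continuous, $B$ is locally in the Zygmund class. \qed

\section{Integrability under the square Dini condition}\label{s:dini}

In this section, constants depend only on $K$ and $d$ unless indicated otherwise. For $0<T\le1$ put
\[
\Theta(T)^2:=\inf_{c\in\R}\frac1T\int_0^T|w-c|^2dt .
\]
A change of variables gives $\Theta(T)\le C(\osc_\ga(T)+T)$. Also $\osc_\ga(h)^2\le2\osc_\ga(h')^2$ for $h\le h'\le2h$. So \eqref{e:dini} implies
\begin{equation}\label{e:dini2}
\sum_{j\ge0}\Theta(2^{-j})^2<\infty .
\end{equation}

\subsection{An entropy estimate}

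The next lemma shows that the oscillation of $w$ down to depth $1/\eta$ controls the concentration of $\mu$ at scale $\eta$.

\begin{lemma}\label{l:entropy}
There are constants $C_1,C_2$ such that, for every $\eta\ge1$,
\[
\int_\R\log_+\frac{\Re Z(\eta+i\xi)}{C_1}\;\frac{\eta\,d\xi}{\eta^2+\xi^2}\le C_2\,\Theta(1/\eta)^2 .
\]
\end{lemma}

\begin{proof}
Let $T=1/\eta$. On $[0,1]$, $w$ lies between two positive constants. Dividing $w$ by a number divides $Z$ by the same number, so we may assume that $w$ has mean $1$ on $[0,T]$. Put $w_\pm:=(w\pm w^{-1})/2$. Then $w_+^2-w_-^2=1$ and $\int_0^Tw_-^2\le CT\Theta(T)^2$.

Let $(u,v)$ solve \eqref{e:sys} with $u(0)=1$, $v(0)=-1$, and put $u_\pm:=(u\pm v)/2$. Then $u_+(0)=0$, $u_-(0)=1$, and
\[
u_+'=-z(w_+u_++w_-u_-),\qquad u_-'=z(w_-u_++w_+u_-).
\]
For $\Re z>0$, the function $D:=|u_-|^2-|u_+|^2=-\Re(u\bar v)$ satisfies
\[
D'=\Re z\,(w|u|^2+|v|^2/w)\ge2\Re z\,D .
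\]
Hence $D\ge e^{2t\Re z}$. It follows that $|u_+|<|u_-|$, and that
\[
h_t(z):=\log|u_-(t,z)|-t\Re z
\]
is a nonnegative harmonic function in the right half-plane.

We first bound $h_t$ at a real point $x>0$. There $\theta:=u_+/u_-$ takes values in $(-1,1)$, vanishes at $0$, and
\[
\theta'=-x\big(2w_+\theta+w_-(1+\theta^2)\big),\qquad (\log u_-)'=x(w_++w_-\theta).
\]
Multiplying the first equation by $\theta$ and integrating gives $\int_0^t\theta^2\le\int_0^t|w_-\theta|$. Thus $\|\theta\|_{L^2(0,t)}\le\|w_-\|_{L^2(0,t)}$. Since $w_+-1\le w_-^2/2$, the second equation gives $h_t(x)\le\frac32x\int_0^tw_-^2$. A nonnegative harmonic function dominates the Poisson integral of its values on the line $\Re z=\eta$. So, for $t\le T$,
\begin{equation}\label{e:poisson}
\frac1\pi\int_\R h_t(\eta+i\xi)\frac{\eta\,d\xi}{\eta^2+\xi^2}\le h_t(2\eta)\le C\,\Theta(T)^2 .
\end{equation}

Now let $\Re z=\eta$. The Wronskian $uV-vU$ is constant and equals $Z+1$. Also $|u|^2+|v|^2\le4|u_-|^2\le4e^2e^{2h_t}$ for $t\le T$. Therefore
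\[
|U(t)|^2+|V(t)|^2\ge(2e)^{-2}(\Re Z)^2e^{-2h_t(z)} .
\]
By \eqref{e:energy} and Jensen's inequality,
\[
\Re Z\ge\frac{(\Re Z)^2}{C_1}\,\frac1T\int_0^Te^{-2h_t(z)}dt\ge\frac{(\Re Z)^2}{C_1}\exp\Big(-\frac2T\int_0^Th_t(z)\,dt\Big).
\]
Thus $\log_+(\Re Z/C_1)\le\frac2T\int_0^Th_t(z)\,dt$, and \eqref{e:poisson} concludes the proof.
\end{proof}

\subsection{Bounds in BMO}

Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. For $R=2^m$, $m\geq1$, define
\[
d\tau_R(s):=\mathbf 1_{s\ge1}\,\varphi(s/R)\frac{d\mu(s)}s,\qquad S_R(t):=\frac2\pi\int\sin(2ts)\,d\tau_R(s),\qquad \Phi_R^2:=1+\sum_{j=0}^m\Theta(2^{-j})^2 .
\]
Put also $S_0(t):=\frac1\pi\int_{|s|<1}s^{-1}\sin(2ts)\,d\mu(s)$, which is smooth and $O(|t|)$. Then $S_R$ is a mollification of the tempered distribution $\Sigma'-S_0$ by a Schwartz kernel at scale $1/R$. The following estimate holds for every radial conductivity.

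\begin{proposition}\label{p:bmo}
For $q<\infty$ and every interval $I$ of length $1$,
\[
\|S_R\|_{\BMO(\R)}+\|S_R\|_{L^q(I)}\le C_q\Phi_R .
\]
\end{proposition}

\begin{proof}
Below, $\eta$ and $l$ range over $\{1,2,4,\dots\}$, and $I_{\eta,n}:=[n\eta,(n+1)\eta)$. We first prove
\begin{equation}\label{e:feff}
\sum_{n\ge1}\tau_R(I_{l,n})^2\le C\Phi_R^2\qquad\text{for all }l .
\end{equation}
Call $I_{\eta,n}$ \emph{heavy} if $\mu(I_{\eta,n})>C_0\eta$, where $C_0:=2\pi\max(K,eC_1)$. By \eqref{e:mu}, $I_{\eta,0}$ is never heavy. If $I_{\eta,n}$ is heavy, \eqref{e:herglotz} gives $\Re Z(\eta+i\xi)\ge eC_1$ for $\xi\in I_{\eta,n}$. By Lemma~\ref{l:entropy},
\begin{equation}\label{e:heavy}
\sum_{n\,:\,I_{\eta,n}\text{ heavy}}n^{-2}\le5C_2\,\Theta(1/\eta)^2 .
\end{equation}
Only intervals $I_{l,n}\subset[0,R)$ contribute to \eqref{e:feff}. Those that are not heavy contribute at most $\sum_nC_0^2n^{-2}$. Each heavy one lies in a maximal heavy interval $I_{\eta,n}$, with $n\ge1$ and $l\le\eta<R$. The dyadic parent of $I_{\eta,n}$ is not heavy, so $\tau_R(I_{\eta,n})\le2C_0/n$. Hence the intervals inside $I_{\eta,n}$ contribute at most $4C_0^2n^{-2}$ in total. Summing over $n$ with \eqref{e:heavy}, and then over $\eta$, proves \eqref{e:feff}.

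The rest is Fefferman's argument. On an interval $[t_0,t_0+1/l]$, split $\int e^{2its}d\tau_R=f_1+f_2$ according to whether $s<l$ or $s\ge l$. By \eqref{e:feff},
\[
|f_1'|\le4\sum_{\eta<l}\eta\,\tau_R(I_{\eta,1})\le Cl\Phi_R .
\]
Take a Schwartz function $\psi\ge\mathbf 1_{[0,1]}$ with $\operatorname{supp}\hat\psi\subset[-2,2]$. Expanding the square,
\[
l\int\psi(l(t-t_0))|f_2(t)|^2dt\le\|\psi\|_{L^1}\sum_{\substack{n,n'\ge1\\|n-n'|\le1}}\tau_R(I_{l,n})\tau_R(I_{l,n'})\le C\Phi_R^2 .
\]
So the mean oscillation of $S_R$ on intervals of length at most $1$ is $O(\Phi_R)$. For $l=1$ we have $f_1=0$, so $\|S_R\|_{L^2(I)}\le C\Phi_R$ on unit intervals, which takes care of long intervals. The $L^q$ bound follows from the John--Nirenberg inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}]
By \eqref{e:dini2}, $\Phi_R$ is bounded. Letting $R\to\infty$ in Proposition~\ref{p:bmo} shows that $\Sigma'-S_0$ is a function in $\BMO(\R)$, with uniformly bounded $L^q$ norms on unit intervals. Hence $B$ is locally absolutely continuous, and $b:=B'=\Sigma'+E$ is in $\BMO(0,T)$ for every $T>0$. By \eqref{e:SE},
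\[
\|b\|_{L^q(n,n+1)}\le C(1+n)^2e^{2\nu n} .
\]
Thus $\int_0^\infty|b|^qe^{-dt}dt<\infty$ when $q(d-2)<d$. An integration by parts shows that the integrable function $b(-\log|x|)$ has the same moments as $\gb$. By uniqueness it equals $\gb$.
\end{proof}

\begin{remark}\label{r:ex}
We have $\osc_\ga(h)^2=\frac1{2h^2}\iint_{(1-h,1)^2}|\ga(r)-\ga(r')|^2dr\,dr'$. If $\ga$ has bounded variation near $1$, then also $\osc_\ga(h)^2\le\frac Kh\int_{(1-h,1)}(1-r)\,|d\ga(r)|$ for small $h$. By Fubini's theorem, \eqref{e:dini} holds for profiles that are in $H^{1/2}$ or of bounded variation near $r=1$.
\end{remark}

\section{Optimality of the square Dini condition}\label{s:sharp}

We construct a weight $w$ that traps waves of frequency $N_j$ within distance $2^{-j}$ of the boundary, for a lacunary sequence $(N_j)$. This forces the Fourier transform of $\Sigma'$, cut off near $0$, to be too large near the points $2N_j$.

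\subsection{One oscillating layer}

Let $M>0$, and let $(u,v)$ solve \eqref{e:sys} with $z=iM$, $u(0)=0$, $v(0)=1$. Then $u$ is imaginary and $v$ is real. The function $y:=\sqrt w\,u+v/\sqrt w$ satisfies $|y|^2=w|u|^2+|v|^2/w$. Where $w=e^f$ is smooth,
\begin{equation}\label{e:y}
y'=-iMy-\tfrac12f'\,\bar y .
\end{equation}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. A \emph{layer} of frequency $N$ and phase $\phi$ on $[t_0,t_0+L]$ is the function
\[
f(t)=6\delta\,\chi\Big(\frac{t-t_0}L\Big)\sin(2Nt+\phi),\qquad \delta:=\frac1{NL}\le1 .
\]

\begin{lemma}\label{l:layer}
Let $y$ solve \eqref{e:y} for such a layer. With $C$ depending only on $\chi$, the following hold.
\begin{enumerate}[i)]
\item If $|M-N|\ge N/2$, then $|y|\le(1+C\delta)|y(t_0)|$ on $[t_0,t_0+L]$, for every $\phi$.
\item If $M=N$, there is a phase $\phi$, depending on $y(t_0)$, for which the same bound holds and $|y(t_0+L)|\le(e^{-3}+C\delta)|y(t_0)|$.
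\end{enumerate}
\end{lemma}

\begin{proof}
The function $Y:=e^{iMt}y$ solves $Y'=g\overline Y$, where
\[
g=-\frac3L\chi\Big(\frac{t-t_0}L\Big)\Big(e^{i(2(M+N)t+\phi)}+e^{i(2(M-N)t-\phi)}\Big)+O(\delta/L).
\]
Put $g_0:=0$ in case i), and $g_0:=-\frac3L\chi(\frac{t-t_0}L)e^{-i\phi}$ in case ii). Then $\int|g|\le C$, and integration by parts gives $|\int_{t_0}^t(g-g_0)|\le C\delta$.

Let $Y_0$ solve $Y_0'=g_0\overline{Y_0}$ with $Y_0(t_0)=Y(t_0)$. In case i) it is constant. In case ii), choose $\phi$ so that $Y(t_0)e^{i\phi/2}$ is real. Then $Y_0(t)=Y(t_0)\exp(-3\int_0^{(t-t_0)/L}\chi)$. In both cases
\[
(Y-Y_0)(t)=\int_{t_0}^tg\,\overline{(Y-Y_0)}+\int_{t_0}^t(g-g_0)\overline{Y_0}.
\]
The last term is $O(\delta|Y(t_0)|)$, by another integration by parts. Gr\"onwall's inequality gives $|Y-Y_0|\le C\delta|Y(t_0)|$.
\end{proof}

\subsection{Construction of the conductivity}

Let $\omega$ be as in Theorem~\ref{t:sharp}. The quotient $\omega(h)/h$ is nonincreasing, and it is unbounded because the integral diverges. So for large $j$ there is $h_j\in(0,1)$ with $\omega(h_j)=2^jh_j$. Put
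\[
\eps_j:=\omega(h_j),\qquad N_j:=1/h_j=2^j/\eps_j .
\]
Then $h_j$ and $\eps_j$ are nonincreasing and tend to $0$, and $N_{j+1}\ge2N_j$. On $[h_{j+1},h_j]$ we have $\omega(h)\le2^{j+1}h$, so the integral of $\omega(h)^2/h$ over this interval is at most $2\eps_j^2$. Therefore
\begin{equation}\label{e:div}
\sum_j\eps_j^2=\infty .
\end{equation}

Let $n_0\geq2$ be large. For each $n\ge n_0$, place in $D_n:=[2^{-n},2^{-n+1}]$ disjoint intervals of lengths
\[
L_{n,j}:=2^{-n-2}\,2^{-(j-n)/2},\qquad n\le j\le2n .
\]
On the $j$-th interval put a layer $f_{n,j}$ of frequency $N_j$ and phase $\phi_{n,j}$. Its parameter $\delta$ is
\[
\delta_{n,j}=4\eps_j2^{-(j-n)/2},\qquad\text{so that}\quad\sum_j\delta_{n,j}\le14\eps_n .
\]
We take $n_0$ so large that, with the constant of Lemma~\ref{l:layer},
\begin{equation}\label{e:small}
\delta_{n,j}\le1,\qquad e^{-3}+C\delta_{n,j}\le\tfrac18,\qquad \prod_j(1+C\delta_{n,j})\le2 .
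\end{equation}
Set $w:=\exp\sum_{n,j}f_{n,j}$ on $[0,1]$. Let $\ga(r):=r^{-2\nu}w(-\log r)$ for $e^{-1}\le r\le1$, and extend $\ga$ smoothly to a positive function that is constant near $r=0$. Then $\ga$ is smooth in the open ball. For any choice of phases,
\begin{equation}\label{e:wsmall}
|w-1|\le C\eps_n\quad\text{on }[0,2^{-n}],\qquad n\ge n_0 .
\end{equation}

We have $|f_{n,j}|\le C\omega(h_j)$ and $|f_{n,j}'|\le C\omega(h_j)/h_j$. By concavity, $f_{n,j}$ has modulus $C\omega$. The supports are disjoint, so $\ga$ has modulus $C'\omega$. Since $(c\ga)^{\mathrm B}=c\gb$, the constant $C'$ can be removed at the end by scaling. For $0<s<1/p\le1$, interpolation gives
\[
\|f_{n,j}\|_{W^{s,p}}\le C\delta_{n,j}N_j^sL_{n,j}^{1/p}\le CL_{n,j}^{1/p-s}.
\]
These bounds are summable, so $\ga\in W^{s,p}(\IB^d)$.

Denote by $y_j$ the function $y$ for $M=N_j$.

\begin{lemma}\label{l:trap}
The phases can be chosen so that $\int_0^1|y_j|^2dt\le C2^{-j}$ for all $j\ge2n_0$.
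\end{lemma}

\begin{proof}
First keep only the finitely many layers with $n\le J$. Choose their phases from left to right: $\phi_{n,j}$ is given by Lemma~\ref{l:layer}~ii) applied to $y_j$. Let $2n_0\le j\le J$. We estimate $y_j$ on three ranges.

By \eqref{e:sys}, $(|u|^2+|v|^2)'\le N_j|w-w^{-1}|(|u|^2+|v|^2)$. Since $N_j\eps_j2^{-j}=1$, \eqref{e:wsmall} gives $|y_j|\le C$ on $[0,2^{-j}]$.

For $j'\ne j$ we have $|N_j-N_{j'}|\ge N_{j'}/2$, and $|y_j|$ is constant between layers. So by Lemma~\ref{l:layer} and \eqref{e:small}, $|y_j|\le2|y_j(2^{-n})|$ on every $D_n$. If $j/2\le n\le j$, then $D_n$ contains a layer of frequency $N_j$, and $|y_j(2^{-n+1})|\le\frac14|y_j(2^{-n})|$. Hence $|y_j|\le C4^{n-j}$ on $D_n$ for these $n$.

At the right end of the last of these intervals, $|y_j|\le C2^{-j}$. At most $j/2$ dyadic intervals remain, so $|y_j|\le C2^{-j/2}$ on the rest of $[0,1]$. Altogether,
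\[
\int_0^1|y_j|^2dt\le C2^{-j}+C\sum_{n\le j}2^{-n}16^{n-j}\le C2^{-j},
\]
with $C$ independent of $j$ and $J$.

Now let $J\to\infty$ along a subsequence on which every phase converges modulo $2\pi$. The weights converge uniformly on $[0,1]$. So do the solutions of \eqref{e:sys} for each fixed $z$, and the bound passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

Fix the phases of Lemma~\ref{l:trap}. Let $(u,v)$ be the solution that defines $y_j$, and let $(U,V)$ be the solution of Section~\ref{s:exist} at $z=1+iN_j$. The function $W:=uV-vU$ satisfies $W(0)=-1$ and $W'=vV/w-wuU$. By the Cauchy--Schwarz inequality and \eqref{e:energy},
\[
1\le\int_0^1(|W|+|W'|)\,dt\le C\|y_j\|_{L^2(0,1)}\big(\Re Z(1+iN_j)\big)^{1/2}.
\]
Thus $\Re Z(1+iN_j)\ge c2^j$. By \eqref{e:mu}, the region $|s-N_j|>N_j/2$ gives a bounded contribution to the Poisson integral in \eqref{e:herglotz}. So, for large $j$,
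\begin{equation}\label{e:lower}
\int\frac{d\tau_R(s)}{1+(s-\xi)^2}\ge c\,\frac{2^j}{N_j}=c\,\eps_j\qquad\text{if }|\xi-N_j|\le1\text{ and }R\ge4N_j .
\end{equation}

Suppose that $\gb$ is a finite measure on some annulus $\{r_0<|x|<1\}$. Since $\Sigma$ is even and continuous, $\Sigma'$ is then a finite measure on an interval $(-2t_1,2t_1)$ with $0<t_1\le\frac12$. Let $\psi(t):=(1-|t|/t_1)_+^2$. The functions $S_R$ are mollifications of the tempered distribution $\Sigma'-S_0$, so
\begin{equation}\label{e:L1}
\sup_R\|\psi S_R\|_{L^1}<\infty .
\end{equation}

The transform $\hat\psi(\xi)=4(t_1\xi-\sin t_1\xi)/(t_1^2\xi^3)$ is comparable to $(1+\xi^2)^{-1}$, and
\[
\widehat{\psi S_R}(2\xi)=\frac1{\pi i}\int\big(\hat\psi(2\xi-2s)-\hat\psi(2\xi+2s)\big)\,d\tau_R(s).
\]
For $\xi>0$ the second term contributes at most $C\xi^{-1}\int_1^\infty s^{-2}d\mu$. For $|\xi-N_j|\le1$ this is $O(2^{-j}\eps_j)$. With \eqref{e:lower}, we get $|\widehat{\psi S_R}(2\xi)|\ge c\eps_j$ for these $\xi$, provided that $j$ is large and $R\ge4N_j$.

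Put $A_J:=\sum_{n_0\le j\le J}\eps_j^2$, and choose $R=2^m\in[4N_J,8N_J)$. Plancherel's theorem gives
\[
\|\psi S_R\|_{L^2}^2\ge cA_J-C .
\]
On the other hand, $\Theta(2^{-n})\le C\eps_n$ by \eqref{e:wsmall}, and $m-J\le3+\log_2(1/\eps_J)$. Hence
\[
\Phi_R^2\le C\big(1+A_J+(m-J)\eps_J^2\big)\le C(1+A_J).
\]
By H\"older's inequality, \eqref{e:L1} and Proposition~\ref{p:bmo},
\[
cA_J-C\le\|\psi S_R\|_{L^1}^{2/3}\|\psi S_R\|_{L^4}^{4/3}\le C(1+A_J)^{2/3}.
\]
This contradicts \eqref{e:div} as $J\to\infty$. \qed

\section{Characterization of the spectra}\label{s:range}

\subsection{Exponentially decaying functions}

Let $\cE$ be the space of real functions $f$ on $\R_+$ such that $e^{\delta t}f\in L^p$ for some $\delta>0$ and some $p>d/2$. By H\"older's inequality, $\delta$ and $p$ can always be decreased together. Put
\[
\cE^1:=\{f\in\cE:f'\in\cE\},\qquad \cL f(z):=\int_0^\infty e^{-2zt}f(t)\,dt .
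\]
By Young's inequality, $\cL\cE$ and $\cL\cE^1$ are algebras.

\begin{lemma}\label{l:E}
\begin{enumerate}[i)]
\item A radial function $b(-\log|x|)$ belongs to $\cW$ if and only if $b'\in\cE^1$.
\item If $f\in\cE$ and $\ka\ge0$, then $f_1(t):=-2\int_t^\infty e^{-2\ka(s-t)}f(s)\,ds$ is in $\cE^1$, and $\cL f(z)-\cL f(\ka)=(z-\ka)\cL f_1(z)$.
\item If $F\in1+\cL\cE$ has no zeros in $\Re z\ge0$, then $1/F\in1+\cL\cE$.
\item Let $P(z)=1+\cL f(z)+\cL f(-z)$, with $f\in\cE^1$, be positive on $i\R$. Then $P(z)F(z)F(-z)=1$ near $i\R$, where $F=\exp(-\cL f_2)$ for some $f_2\in\cE^1$. Moreover, $F^{\pm1}\in1+\cL\cE^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The $L^p$ norm of the Hessian is comparable to that of $e^{(2-d/p)t}(|b'|+|b''|)$, and the origin is removable. The exponent $2-d/p$ is positive and tends to $0$ as $p\downarrow d/2$.

ii) This follows from Minkowski's inequality and Fubini's theorem.

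iii) For small $\delta>0$, $F$ has no zeros in $\Re z\ge-\delta$. By Wiener's lemma, $1/F-1$ is the transform of a function in $L^1(\R_+,e^{2\delta t}dt)$. Now use $1/F-1=-(F-1)/F$ and Young's inequality.

iv) We have $\Re P>0$ in a thin strip around $i\R$. By the Wiener--L\'evy theorem, $(\log P)/(P-1)$ is a constant plus the transform of an even function in $L^1(\R,e^{2\delta|t|}dt)$, for small $\delta$. The function $f(|t|)$ lies in an exponentially weighted space $W^{1,p}(\R)$. Multiplying by $P-1$ therefore gives $\log P=\cL f_2(z)+\cL f_2(-z)$ with $f_2\in\cE^1$. The last claim follows by summing the exponential series in a weighted space $W^{1,1}\cap W^{1,p}(\R_+)$, which is a Banach algebra under convolution.
\end{proof}

\subsection{Weyl functions}

We recall some facts from \cite[Section~3.1]{Mar}. For real $Q$ with $\int_0^\infty t|Q|\,dt<\infty$, the equation $\psi''=(Q+z^2)\psi$ has the Jost solution
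\[
\psi(t,z)=e^{-zt}\Big(1+\int_0^\infty k_t(s)e^{-zs}ds\Big),\qquad |k_t(s)|\le C\int_{t+s/2}^\infty|Q| .
\]
The zeros of $F_Q(z):=\psi(0,z)$ in $\Re z\ge0$ are real and finite in number, and the positive ones are simple.

If $Q\in\cE$, then $\psi$ is holomorphic in a half-plane $\Re z>-\delta$, and we put $M_Q(z):=-\psi'(0,z)/F_Q(z)$. The Wronskian of $\psi(\cdot,z)$ and $\psi(\cdot,-z)$ is $2z$. Hence
\begin{equation}\label{e:wr}
\frac{M_Q(z)-M_Q(-z)}{2z}=\frac1{F_Q(z)F_Q(-z)}\qquad\text{near }i\R .
\end{equation}
The same Wronskian shows that a zero of $F_Q$ at $0$ is simple, and that $M_Q$ then has residue $-F_Q'(0)^{-2}$ there. Differentiating the equation in $z$ shows that, at a zero $\ka>0$,
\begin{equation}\label{e:res}
\operatorname{Res}_{\ka}M_Q=-2\ka\,\|\psi(\cdot,\ka)\|_{L^2}^2/F_Q'(\ka)^2 .
\end{equation}

We will use the following part of Marchenko's theorem, written in the variable $z$.

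\begin{theorem}[{\cite[Theorems 3.2.1 and 3.3.3]{Mar}}]\label{t:mar}
Let $\ka_1,\dots,\ka_J>0$ be distinct and let $m_1,\dots,m_J>0$. Let $\mathsf S$ be a function on $i\R$ such that
\[
\mathsf S(-z)=\overline{\mathsf S(z)}=1/\mathsf S(z),\qquad 1-\mathsf S(z)=\int_\R G_0(t)e^{zt}dt,
\]
where $G_0\in L^1(\R)$ is locally absolutely continuous on $(0,\infty)$ and $\int_0^\infty t|G_0'|\,dt<\infty$. Assume that $\arg\mathsf S(i\xi)$ changes by $2\pi J+\frac\pi2(1-\mathsf S(0))$ as $\xi$ goes from $0$ to $\infty$.

Then there is a real $Q$ with $\int_0^\infty t|Q|\,dt<\infty$ such that $F_Q(-z)/F_Q(z)=\mathsf S(z)$, the positive zeros of $F_Q$ are the $\ka_j$, and $\|\psi(\cdot,\ka_j)\|_{L^2}^2=1/m_j$. Moreover, put
\[
G(t):=G_0(t)+\sum_jm_je^{-\ka_jt},\qquad H_tk(s):=\int_0^\infty G(2t+s+s')k(s')\,ds' .
\]
Then $1+H_t$ is invertible on $L^1(\R_+)$ for every $t\ge0$, and
\[
(1+H_t)k_t=-G(2t+\cdot),\qquad Q(t)=-2\frac d{dt}k_t(0).
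\]
\end{theorem}

\begin{proposition}\label{p:weyl}
A function $M$ equals $M_Q$ for some $Q\in\cE$ if and only if
\begin{equation}\label{e:M}
M(z)=z+\cL f(z)-\frac{r_0}z-\sum_{j=1}^J\frac{r_j}{z-\ka_j},\qquad \inf_{\xi>0}\frac{\Im M(i\xi)}\xi>0,
\end{equation}
with $f\in\cE$, $r_0\ge0$, $r_1,\dots,r_J>0$, and distinct $\ka_j>0$.
\end{proposition}

\begin{proof}
\emph{Necessity.} The bound on $k_t$ gives $F_Q\in1+\cL\cE$ and
\[
-\psi'(0,z)-zF_Q(z)=\int_0^\infty e^{-zt}Q(t)\psi(t,z)\,dt\in\cL\cE .
\]
By Lemma~\ref{l:E}~ii), $F_Q=F_1\prod\frac{z-\ka}{z+1}$, where the product runs over the zeros $\ka\ge0$, and $F_1\in1+\cL\cE$ has no zeros in $\Re z\ge0$. By parts iii) and ii) of that lemma, $M_Q-z$ is an element of $\cL\cE$ plus simple fractions. Their residues are negative, as we saw above. The infimum is positive by \eqref{e:wr}, since $F_Q$ is bounded on $i\R$.

\emph{Sufficiency.} Let $\iota:=1$ if $r_0>0$, and $\iota:=0$ otherwise. By Lemma~\ref{l:E}~ii) with $\ka=0$,
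\[
P(z):=\frac{M(z)-M(-z)}{2z}=1+\frac{\cL f_1(z)+\cL f_1(-z)}2-\frac{r_0}{z^2}+\sum_{j=1}^J\frac{r_j}{\ka_j^2-z^2},\qquad f_1\in\cE^1 .
\]
So $P(z)\big(\frac{z^2}{z^2-1}\big)^\iota$ has the form required in Lemma~\ref{l:E}~iv), and it is positive on $i\R$ by \eqref{e:M}. Let $F_1$ be the factor given by that lemma, and set
\[
F(z):=F_1(z)\Big(\frac z{z+1}\Big)^\iota\prod_j\frac{z-\ka_j}{z+\ka_j},\qquad
\mathsf S(z):=\frac{F(-z)}{F(z)}=\frac{F_1(-z)}{F_1(z)}\Big(\frac{z+1}{z-1}\Big)^\iota\prod_j\Big(\frac{z+\ka_j}{z-\ka_j}\Big)^2 .
\]
Then $P(z)F(z)F(-z)=1$ and $\mathsf S(0)=(-1)^\iota$. The argument of $\mathsf S(i\xi)$ changes by $2\pi J+\pi\iota$ on $[0,\infty)$. Also, $\mathsf S(z)$ is a product $A_1(z)A_2(-z)$ with $A_1,A_2\in1+\cL\cE^1$. So $1-\mathsf S$ is the transform of a function $G_0$ with $G_0(\pm\,\cdot)|_{\R_+}\in\cE^1$. We apply Theorem~\ref{t:mar} with $m_j:=2\ka_j/(r_jF'(\ka_j)^2)$.

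We check that the resulting $Q$ is in $\cE$. Since $G\in\cE^1$, there is $\delta>0$ with
\[
\|G(2t+\cdot)\|_{L^1}+\|G(2t+\cdot)\|_{L^\infty}+\|G'(2t+\cdot)\|_{L^1}\le Ce^{-\delta t}.
\]
Hence $H_t$ is a $C^1$ function of $t$ in the operator norm of $L^1$, with bounded derivative, and it tends to $0$. The inverses $(1+H_t)^{-1}$ are therefore uniformly bounded. It follows that $\|k_t\|_{L^1}$, $\|\partial_tk_t\|_{L^1}$ and $\|k_t\|_{L^\infty}$ are bounded. Differentiating
\[
k_t(0)=-G(2t)-\int_0^\infty G(2t+s)k_t(s)\,ds
\]
gives $Q(t)=4G'(2t)+O(e^{-\delta t})$, so $Q\in\cE$.

It remains to identify $M_Q$. The functions $F_Q$ and $F$ have the same simple zeros in $\Re z\ge0$; at the origin this is because both vanish exactly when $\mathsf S(0)=-1$. Their quotient is even near $i\R$ and tends to $1$ at infinity, so $F_Q=F$ by Liouville's theorem. By \eqref{e:wr}, $M_Q-M$ is even near $i\R$, so it has no simple pole at $0$. By \eqref{e:res} and the choice of $m_j$, it has no pole at $\ka_j$. By the first part of the proof it tends to $0$ at infinity. Liouville's theorem gives $M_Q=M$.
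\end{proof}

\subsection{Proof of Theorem \ref{t:range}}

\begin{lemma}\label{l:Q}
A sequence $(\lambda_k)$ is the spectrum of a conductivity in $\cW$ if and only if
\[
\lambda_k=a\big(M_Q(k+\nu)-M_Q(\nu)\big),\qquad k\ge0,
\]
for some $a>0$ and some $Q\in\cE$ such that $M_Q$ has no pole in $[\nu,\infty)$.
\end{lemma}

\begin{proof}
Given a conductivity $\ga\in\cW$, put $a:=\ga(1)$ and $\rho(t):=\sqrt{\ga(e^{-t})/a}$. By Lemma~\ref{l:E}~i), $\rho'\in\cE^1$, so $Q:=(\rho''-2\nu\rho')/\rho\in\cE$. The function $\phi:=e^{-\nu t}\rho$ solves $\phi''=(Q+\nu^2)\phi$, and $\rho$ has a positive limit at infinity. Hence $F_Q(\nu)\ne0$ and $\phi=\psi(\cdot,\nu)/F_Q(\nu)$.

Note that $w=a\phi^2$. For $z>\nu$, the function $U:=\psi(\cdot,z)/\phi$ is a nonzero finite energy solution of $(wU')'=(z^2-\nu^2)wU$. By coercivity, $U(0)=F_Q(z)\ne0$. For $z=k+\nu$, $k\geq1$, we get
\[
\lambda_k[\ga]=-aU'(0)/U(0)=a\big(M_Q(z)-M_Q(\nu)\big).
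\]

Conversely, let $a$ and $Q$ be given, so that $F_Q\neq0$ on $[\nu,\infty)$. For large $z$, $\psi(\cdot,z)$ is positive. Its zeros in $t$ are simple, and $e^{zt}\psi(t,z)\to1$ as $t\to\infty$, uniformly in $z\ge0$. So as $z$ decreases to $\nu$, a zero could appear only at $t=0$, which is excluded. Thus $\rho:=e^{\nu t}\psi(\cdot,\nu)/F_Q(\nu)$ is bounded above and below by positive constants. It satisfies
\[
\rho'(t)=-\int_t^\infty e^{-2\nu(s-t)}Q(s)\rho(s)\,ds,
\]
so $\rho'\in\cE^1$ by Lemma~\ref{l:E}~ii). Therefore $\ga(e^{-t}):=a\rho(t)^2$ defines a conductivity in $\cW$. The first part of the proof recovers $a$ and $Q$ from it.
\end{proof}

Let $g\in\cV$, and write $b(t):=g_{\mathrm{reg}}(e^{-t})$, so that $b'\in\cE^1$. Integration by parts gives
\begin{equation}\label{e:ell}
\frac{\ell_g(z)}{z-\nu}=g(1)+\cL b'(z)+\frac{c_0}{2z}+\sum_{j=1}^J\frac{c_j\ka_j}{z-\ka_j},
\end{equation}
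where $c_0=J=0$ if $d=2$. Condition i) of the theorem says that $\lambda_k=\ell_g(k+\nu)$ for $k\ge1$.

Assume first that i) and ii) hold. Since $2z\cL b'=b'(0)+\cL b''$, there are $c\in\R$ and $f\in\cE$ with
\[
\ell_g(z)=g(1)z+c+\cL f(z)-\frac{\nu c_0}{2z}-\sum_{j=1}^J\frac{c_j\ka_j(\nu-\ka_j)}{z-\ka_j},\qquad \ell_g(\nu)=0 .
\]
Letting $\xi\to\infty$ in ii) shows that $a:=g(1)>0$. So $M:=(\ell_g-c)/a$ satisfies \eqref{e:M} and has no pole in $[\nu,\infty)$, and $\ell_g=a(M-M(\nu))$. Proposition~\ref{p:weyl} and Lemma~\ref{l:Q} provide a conductivity in $\cW$ with spectrum $(\lambda_k)$.

Conversely, let $\ga\in\cW$ be a conductivity, and take $a$ and $Q$ from Lemma~\ref{l:Q}. Then $M_Q$ has the form \eqref{e:M} with all $\ka_j<\nu$, and with $r_0=J=0$ if $d=2$. By Lemma~\ref{l:E}~ii), for some $f_1\in\cE^1$,
\[
a\,\frac{M_Q(z)-M_Q(\nu)}{z-\nu}=a+a\cL f_1(z)+\frac{ar_0}{\nu z}+\sum_{j=1}^J\frac{ar_j}{(\nu-\ka_j)(z-\ka_j)},
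\]
where the last two terms are absent if $d=2$. By Lemma~\ref{l:E}~i), this is the right-hand side of \eqref{e:ell} for some $g\in\cV$. Hence $\ell_g=a(M_Q-M_Q(\nu))$, which gives i) and ii). Finally, $g=\gb$ by the uniqueness statement in Theorem~\ref{t:exist}. \qed

\end{document}
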